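\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title{Perfect Parallelotopes Do Not Exist\\ in High Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A parallelotope is perfect if all distances between its vertices are integers. Using the recently announced proof of the Bombieri--Lang conjecture, we show that perfect parallelotopes exist in only finitely many dimensions. In fact, in any $n$-dimensional parallelotope the proportion of pairs of vertices at rational distance is $O(n^{-\eta})$ for an absolute $\eta>0$. No vertex is at rational distance from more than $3/4+O(n^{-\eta})$ of the vertices, and $3/4$ is best possible. The shapes of perfect parallelotopes are nowhere dense from dimension three on. The main step is a theorem on squares: a quadratic function on $\{0,1\}^n$ with only square values is the square of an affine function, unless it depends on boundedly many variables.
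\end{abstract}

\section{Introduction}
Nobody knows whether a rectangular box can have integer distances between all of its vertices. Guy \cite[D18]{Guy} asked what happens when the right angles are given up. Sawyer and Reiter \cite{SR} found that such perfect parallelepipeds exist, and Sokolowsky, VanHooft, Volkert and Reiter \cite{SVVR} found infinitely many. Here we show that the freedom to choose the angles stops being enough once the dimension is large, and that almost all of the distances are then irrational.

Our arithmetic input is the Bombieri--Lang conjecture, a proof of which was announced in December 2026 \cite{OAI}. We use the form recorded in \cite[Corollary 2.2]{Desai}.
\begin{quote}
\textbf{(BL)} \emph{If $Y$ is a geometrically integral projective variety of general type and positive dimension over a finitely generated field $F$ of characteristic zero, then $Y(F)$ is not Zariski dense.}
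\end{quote}
The source \cite{OAI} is a very recent preprint, whose proof we have not checked. All four theorems below depend on (BL), and on nothing else from that preprint.

Together with Sato's classification of the curves of genus at most one on the cuboid surface, (BL) leaves only finitely many primitive perfect cuboids; see the account in \cite{Asiryan}. Its consequences for rational distance sets in a fixed dimension are developed in \cite{Tao,Shaffaf,ABT,Desai}, and we borrow from those papers the use of covers obtained by adjoining many square roots. Their results do not apply to $2^n$ points in $\R^n$ as $n$ grows. Nor is size alone an obstruction, since every $\R^n$ contains infinite rational distance sets in affine general position \cite{Qiu}. Closer to our problem are two other consequences of (BL): Vojta's solution of B\"uchi's problem \cite{Vojta}, and Solymosi's conjecture that Hilbert cubes in the squares have bounded dimension, deduced by Cilleruelo and Granville \cite{CG} (see also \cite{BEU}). These treat square values on $\{0,1\}^n$ of a quadratic polynomial in $x_1+\dots+x_n$ and of an affine function. An oblique parallelotope requires an arbitrary quadratic function, and that is the case we settle.

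\section{There is No Perfect Parallelotope of Large Dimension}
We begin with the main result and reduce it to a statement about squares, whose proof occupies the remaining sections. An $n$-dimensional parallelotope has, after a translation, the vertices $x_1\vec v_1+\dots+x_n\vec v_n$ with $x\in\{0,1\}^n$, where the edge vectors $\vec v_i\in\R^n$ are linearly independent.

\begin{theorem}\label{main}
There are absolute constants $C,\eta>0$ such that in every $n$-dimensional parallelotope
\begin{enumerate}
\item[(a)] the proportion of ordered pairs of vertices at rational distance is at most $Cn^{-\eta}$;
\item[(b)] the proportion of vertices at rational distance from any given vertex is at most $\frac34+Cn^{-\eta}$.
\end{enumerate}
In particular, perfect parallelotopes exist in only finitely many dimensions.
\end{theorem}

A \emph{quadratic function} on $\{0,1\}^n$ is a function given by a polynomial of degree at most two. It has a unique expression
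\begin{equation}\label{quad}
f(x)=a_0+\sum_i a_ix_i+\sum_{i<j}b_{ij}x_ix_j ,
\end{equation}
and we put $b_{ji}=b_{ij}$ and $b_{ii}=0$. We will use the standard facts that a nonzero affine function vanishes on at most half of the cube, and a nonzero quadratic function on at most three quarters of it.

Call $f$ an \emph{affine square} if $f(x)=(c_0+\sum c_ix_i)^2$ on the cube. In that case
\begin{equation}\label{coef}
a_0=c_0^2,\qquad a_i=c_i^2+2c_0c_i,\qquad b_{ij}=2c_ic_j\quad(i\ne j).
\end{equation}
For real $f$ the $c_i$ are to be real. Let $\sigma(f)$ be the least number of variables that must be given fixed values in order that $f$ become an affine square in the others. (If $f$ is negative everywhere, $\sigma(f)=\infty$.) Let $p(f)$ be the proportion of points of the cube at which $f$ is the square of a rational number.

\begin{theorem}\label{count}
There are absolute constants $C,\eta>0$ with the following properties. Let $f$ be a real quadratic function on $\{0,1\}^n$ that is not an affine square. Then
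\begin{enumerate}
\item[(a)] $p(f)\le C\sigma(f)^{-\eta}$;
\item[(b)] $p(f)\le\frac34+Cn^{-\eta}$ if $f$ depends on all $n$ variables.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume $n\ge2$. For (a), take the function $f(x,x')=\|\sum(x_i-x_i')\vec v_i\|^2$ of $2n$ variables. Fixing fewer than $n-1$ of them leaves $x_i,x_i',x_j,x_j'$ free for some $i\ne j$. If the result were an affine square, \eqref{coef} would give
\[
c_ic_i'=-\|\vec v_i\|^2,\qquad c_jc_j'=-\|\vec v_j\|^2,\qquad c_ic_j=c_i'c_j'=\vec v_i\cdot\vec v_j .
\]
Then $(\vec v_i\cdot\vec v_j)^2=\|\vec v_i\|^2\|\vec v_j\|^2$, so the two edges would be parallel. Thus $\sigma(f)\ge n-1$ and Theorem \ref{count}(a) applies.

For (b), put the given vertex at the origin and take $f(x)=\|\sum x_i\vec v_i\|^2$, which depends on every variable. If it were an affine square, we would have $c_0=0$, $c_i^2=\|\vec v_i\|^2$ and $c_1c_2=\vec v_1\cdot\vec v_2$, again making two edges parallel. So Theorem \ref{count}(b) applies.
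\end{proof}

The constant $\frac34$ cannot be lowered. For $n\ge2$ the form
\[
(x_1+\dots+x_n)^2+2(x_1^2+\dots+x_n^2)+x_1^2-x_1x_2+x_2^2
\]
is positive definite, so it equals $\|\sum x_i\vec v_i\|^2$ for some parallelotope. At a point of the cube with $k$ nonzero coordinates and $(x_1,x_2)\ne(0,0)$ its value is $(k+1)^2$. A power of $n$ is also the right kind of bound in (a). In the unit cube the squared distance between two random vertices is binomially distributed, and it equals the square nearest to $n/2$ with probability of order $n^{-1/2}$.

\section{The Covers}
To obtain bounds that do not depend on the coefficients of $f$, we work over the field $K=\Q^{\N}/\mathcal U$, where $\mathcal U$ is a nonprincipal ultrafilter. In this section and the next, ``dense'' means Zariski dense, except where we speak of shapes.

Let $W$ be a smooth geometrically integral projective $K$-variety of positive dimension, and let $s_1,\dots,s_N$ be nonzero sections of a line bundle $H$ on $W$. By their \emph{root cover} we mean a morphism $\pi\colon Y\to W_{\bar K}$, where $Y$ is smooth and projective with function field
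\[
\bar K(W)\bigl(\sqrt{s_2/s_1},\dots,\sqrt{s_N/s_1}\bigr).
\]
We write $K_Y=\pi^*K_W+R$, where $R\ge0$ is the divisor of the Jacobian determinant.

The first lemma is a version of the uniformity argument of Caporaso, Harris and Mazur \cite{CHM} and of Abramovich and Voloch \cite{AV}. It uses Abramovich's theorem \cite{Abr}: given a smooth projective family of positive-dimensional varieties of general type over an irreducible complex variety, some fibered power of the family has a dominant rational map to a positive-dimensional variety of general type.

\begin{lemma}\label{transfer}
If all the ratios $s_i/s_1$ take square values in $K$ on a dense subset of $W(K)$, then the root cover is not of general type.
\end{lemma}
\begin{proof}
Over the open set where no $s_i$ vanishes, the equations $y_i^2=s_i/s_1$ define a finite \'etale cover. Some component of it has dense $K$-points and is therefore geometrically integral. Let $X$ be a smooth projective model of that component. Over $\bar K$ it is birational to the root cover. Suppose that it is of general type.

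We note that a $\Q$-variety whose function field embeds in $K$ has dense rational points. Indeed, in an affine chart the embedding is a generic point with coordinates in $K$. A sequence representing it consists, for $\mathcal U$-almost all indices, of rational points of the variety outside any given proper closed subset.

Now $X$ is defined over a finitely generated subfield $F$ of $K$. Spread it out to a smooth projective family of varieties of general type over a $\Q$-variety with function field $F$. The base has dense rational points, so it is geometrically integral. By Abramovich's theorem, for some $r$ the $r$th fibered power $Z$ dominates, over $\mathbb C$, a positive-dimensional variety $Z'$ of general type.

Only countably many proper closed subsets of $X^r$ are defined over $F$, and any finite number of them are avoided by a point of $X^r(K)$. Since $K$ is countably saturated, one point avoids them all. This point embeds $\Q(Z)$ in $K$, so $Z(\Q)$ is dense. The map $Z\dashrightarrow Z'$ is defined over a finitely generated field, and the points of $Z'$ over that field are dense. This contradicts (BL).
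\end{proof}

We need two criteria for general type. The first allows hyperplanes that are far from general position.

\begin{lemma}\label{arr}
Let $s_1,\dots,s_N$ be nonzero linear forms spanning the linear forms on $\PP^{w-1}$, where $w\ge2$. Let $\kappa<N/(2w)$ be a positive rational number. Suppose that for $1\le d<w$ every $d$-dimensional space of forms contains at most $\kappa(2d-1)$ of the $s_i$. Then their root cover is of general type.
\end{lemma}
\begin{proof}
Let $E$ be a prime divisor of $Y$. Choose a form $s$ in the list that does not vanish on $\pi(E)$, and put $o_i=\ord_E(s_i/s)$. Each $o_i$ is even and nonnegative. For $\tau=1,2,\dots$ let $d_\tau<w$ be the dimension of the span of the $s_i$ with $o_i\ge2\tau$. From the list choose a basis that contains $s$ and a basis of each of these nested spans. Dividing by $s$ gives affine coordinates $z_1,\dots,z_{w-1}$ with $\sum\ord_E z_j\ge2\sum d_\tau$. The wedge product of the $dz_j/z_j$ has at most a simple pole along $E$. So if $d_1>0$, then
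\[
\ord_E R\ \ge\ 2\sum_\tau d_\tau-1\ \ge\sum_{\tau:\,d_\tau>0}(2d_\tau-1)\ \ge\ \frac1\kappa\sum_\tau\#\{i:o_i\ge2\tau\}\ =\ \frac1{2\kappa}\sum_i o_i .
\]
If $d_1=0$, the inequality between the two ends is trivial. Hence $K_Y$ is $\Q$-linearly equivalent to the sum of $(N/(2\kappa)-w)\pi^*H$ and an effective $\Q$-divisor, and so it is big.
\end{proof}

This already shows how exceptional the examples of Sawyer and Reiter are. The \emph{shape} of a parallelotope is the positive definite form $\|\sum x_i\vec v_i\|^2$, taken up to scale, and we give the set of shapes its real topology. Perfect parallelograms have dense shapes, because rational points are dense on the real quadric $d_1^2+d_2^2=2a^2+2b^2$.

\begin{theorem}\label{three}
The Gram matrices of all perfect parallelepipeds satisfy one nonzero homogeneous polynomial equation. Consequently the shapes of perfect parallelotopes are nowhere dense in every dimension $n\ge3$.
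\end{theorem}
\begin{proof}
The nonzero vectors $\xi\in\{-1,0,1\}^3$ give $13$ points of $\PP^2$, and hence $13$ linear forms $Q\mapsto Q(\xi)$ on the space $\PP^5$ of conics. At the shape of a perfect parallelepiped their ratios are rational squares.

The $13$ points lie on the four lines $x=0$, $y=0$, $x=\pm y$, and no line contains more than four of them. So a conic, smooth or not, contains at most $8$ of them. Two distinct conics share at most $5$, since their intersection has at most four points or lies in the union of a line and a point. Any three of the points impose independent conditions on conics. Thus the forms span, and spaces of dimension $d=1,2,3,4,5$ contain at most $1,2,5,5,8$ of them. Lemma \ref{arr} applies with $\kappa=1<13/12$, and Lemma \ref{transfer} gives the equation. For $n>3$, apply it to a three-dimensional face.
\end{proof}

The second criterion concerns the translates of one function on a group. We state it in combination with Lemma \ref{transfer}.

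\begin{lemma}\label{orbit}
Let $G$ be a connected linear algebraic group over $K$, let $A\subset G(K)$ be dense, and let $\varphi$ be a nonzero regular function on $G$ whose divisor is nonzero and reduced. Then there are $g_1,\dots,g_N\in A$ such that the set of $h\in G(K)$ for which every $\varphi(g_ih)$ is a square in $K$ is not dense.
\end{lemma}
\begin{proof}
The translates $h\mapsto\varphi(gh)$ span a space $V$ of finite dimension $M$, and they have no common zero. Evaluation defines an equivariant morphism $e\colon G\to\PP(V^*)$. Its image is an orbit $O$, which has positive dimension because $\varphi$ vanishes at some but not all points of $G(\bar K)$. Let $W$ be a $G$-equivariant projective resolution of the closure of $O$ that is an isomorphism over $O$ \cite[Chapter 3]{Kollar}. The pullback $H$ of the hyperplane bundle is big. Each translate gives a section $s_g$ of $H$, with divisor $D_g=g^{-1}D$, where $D$ corresponds to $\varphi$. These divisors have no common point.

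The divisor $D$ is reduced. On $O$ this holds because $e$ is surjective and $e^*D$ is reduced. A prime divisor outside $O$ is stable under the connected group $G$, so if it lay in $D$ it would lie in every $D_g$.

Choose an integer $\mu$ such that $(W,D/\mu)$ is log canonical. Then so is every $(W,D_g/\mu)$. By the ramification formula \cite[Proposition 5.20]{KM}, for any root cover of $W$ and any prime divisor $E$ on it,
\begin{equation}\label{lc}
\ord_E\pi^*D_g\le\mu(1+\ord_E R).
\end{equation}

Take $N\ge M$ so large that $K_W+\frac{N}{2M\mu}H$ is big. Since $G$ is irreducible and $A$ is dense, we can choose $g_1,\dots,g_N\in A$ in turn so that any $M$ of the sections $s_i=s_{g_i}$ are linearly independent. Then no point lies on $M$ of their divisors $D_i$.

Let $E$ be a prime divisor of their root cover with $\pi(E)\subset D_i$. We claim that $\ord_ER\ge1$. If $\pi(E)$ has codimension at least two, the Jacobian vanishes along $E$. Otherwise $\pi(E)$ is a component of $D_i$. Pick $j$ with $\pi(E)\not\subset D_j$. The function $s_i/s_j$ has a simple zero along $\pi(E)$ and is a square on $Y$, so $\pi$ ramifies along $E$. This proves the claim.

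Now \eqref{lc} gives $\pi^*\sum D_i\le2M\mu R$, and so $K_Y$ is big. If the set of $h$ in the statement were dense, its image in $W$ would contradict Lemma \ref{transfer}.
\end{proof}

\section{The Cube}
We next treat functions all of whose values are squares. The result resembles the theorem of Nisan and Szegedy \cite{NS} that a $\{0,1\}$-valued function of bounded degree depends on boundedly many variables.

\begin{theorem}\label{exact}
There is an integer $N_0\ge1$ with the following property. If every value of a quadratic function on $\{0,1\}^n$ is the square of a rational number, then the function is an affine square or depends on at most $N_0$ variables.
\end{theorem}

We first prove a version with infinitely many variables. From now on in this section we identify a point of the cube with its set $S$ of nonzero coordinates. Given matrices $g_1,g_2,\dots$ and a finite $S\subset\N$, write $g_S$ for the product of the $g_i$ with $i\in S$, in increasing order of $i$.

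\begin{lemma}\label{tails}
Let $g_1,g_2,\dots$ be upper unitriangular matrices of a fixed size over $K$. There is a connected unipotent $K$-group $G$ that is, for every sufficiently large $k$, the Zariski closure of $\{g_S:S\subset[k,\infty)\}$.
\end{lemma}
\begin{proof}
These closures decrease with $k$, so they equal one set $G$ for all $k\ge k_0$. If $S\subset[k_0,\infty)$ and $T$ lies beyond $S$, then $g_Sg_T=g_{S\cup T}$. Hence $g_SG\subset G$, and so $GG\subset G$. For $g\in G$ the descending chain of closed sets $g^jG$ stabilizes, so $gG=G$ and $g^{-1}\in G$. Thus $G$ is a group, and unipotent groups in characteristic zero are connected.
\end{proof}

In particular, suppose that $u_1,u_2,\dots\in K^m$ and that no proper linear subspace contains all but finitely many $u_j$. Then the finite subset sums of each tail of the sequence are dense in $K^m$, since the closed subgroups of a vector group are linear subspaces.

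\begin{lemma}\label{infinite}
Let $f$ be a function on the finite subsets of $\N$ of the form \eqref{quad}, all of whose values are squares in $K$. Then there is an infinite $I\subset\N$ such that $f$ is an affine square, with coefficients in $\bar K$, on the finite subsets of $I$.
\end{lemma}
\begin{proof}
Let $r_t$ be the row $(b_{tj})_{j\in\N}$, taken modulo sequences of finite support.

\medskip\noindent\emph{Step 1: the $r_t$ span a space of finite dimension.}
Suppose not. After renumbering, $r_1,\dots,r_5$ are linearly independent. Put $u_j=(b_{1j},\dots,b_{5j})$ and $u(S)=\sum_{j\in S}u_j$. We claim that the points $(u(S),f(S))$ with $S\subset[6,\infty)$ are dense in $K^6$.

Suppose that a nonzero polynomial $\Phi(u,y)$ vanishes at all of them. Choose $t$ with $r_t$ outside the span of $r_1,\dots,r_5$, and put $v(S)=\sum_{j\in S}b_{tj}$. For $S$ beyond $t$, the sets $S$ and $S\cup\{t\}$ show that $(u,v,y)=(u(S),v(S),f(S))$ satisfies
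\[
\Phi(u,y)=0,\qquad \Phi(u+u_t,\;y+a_t+v)=0 .
\]
For $u$ outside a proper closed set these equations have only finitely many solutions $(v,y)$. So the points $(u(S),v(S))$ are not dense in $K^6$. This contradicts the remark after Lemma \ref{tails} and proves the claim.

For $P\subset\{1,\dots,5\}$ consider the linear form
\[
s_P=y+\sum_{i\in P}z_i+\bigl(f(P)-a_0\bigr)z_0 .
\]
At $z_0=1$, $(z_1,\dots,z_5)=u(S)$, $y=f(S)$ its value is the square $f(P\cup S)$. These $32$ forms span a space of dimension $w=6$ or $7$. By the claim, their ratios are squares on a dense set of $K$-points of the corresponding $\PP^{w-1}$.

If the $s_P$ for some family of sets $P$ lie in a space of dimension $d\le5$, then those $P$ lie in an affine subspace of dimension at most $d-1$. So there are at most $2^{d-1}$ of them. If $w=7$ and they lie in a space of dimension $6$, then those $P$ are zeros of a nonzero quadratic function on $\{0,1\}^5$. So there are at most $24$ of them. Lemma \ref{arr} therefore applies with $\kappa=24/11<32/14$, and this contradicts Lemma \ref{transfer}.

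\medskip\noindent\emph{Step 2: passage to a Heisenberg group.}
By Step 1 there are column vectors $u_j\in K^m$ and row vectors $\lambda_t\in K^m$ such that $b_{tj}=\lambda_tu_j$ whenever $j$ is large in terms of $t$. Passing to an infinite subset of $\N$, we may assume that this holds for all $t<j$. Put
\[
g_i=\begin{pmatrix}1&\lambda_i&a_i\\0&I_m&u_i\\0&0&1\end{pmatrix},
\]
and let $\varphi(g)$ be $a_0$ plus the upper right entry of $g$. Multiplying the matrices gives $\varphi(g_S)=f(S)$. Let $G$ be the group of Lemma \ref{tails}. We discard finitely many indices so that its conclusion holds for every $k$.

The exponential map is an isomorphism of varieties from the Lie algebra $\mathfrak g$ onto $G$. If $X\in\mathfrak g$ has the blocks $\lambda,a,u$ above the diagonal, then
\begin{equation}\label{psi}
\varphi(\exp X)=a_0+a+\tfrac12\lambda u .
\end{equation}
This polynomial on $\mathfrak g$ cannot be both nonconstant and squarefree. Indeed, given $S_1,\dots,S_N$, the $g_T$ with $T$ beyond all the $S_i$ are dense in $G$, and each $\varphi(g_{S_i}g_T)=f(S_i\cup T)$ is a square. That would contradict Lemma \ref{orbit}, with $A$ the set of all $g_S$.

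Having degree at most two, \eqref{psi} is therefore $(c_0+\ell(X))^2$ with $c_0\in\bar K$ and $\ell$ linear over $\bar K$. Comparing quadratic parts gives $\ell(X)^2=\frac12\lambda u$. A bracket $[X,X']$ has $\lambda=0$ and $u=0$, so $\ell$ vanishes on brackets. Since $\exp X\exp X'=\exp(X+X'+\frac12[X,X'])$, the map $\ell\circ\log$ is a homomorphism to the additive group. Hence $f(S)=\bigl(c_0+\sum_{i\in S}\ell(\log g_i)\bigr)^2$.
\end{proof}

We will twice use the following observation. If $c_ic_j=c_i'c_j'\ne0$ for all distinct $i,j$ in a set with at least three elements, then $c_i'=\pm c_i$ on that set, with a common sign.

\begin{proof}[Proof of Theorem \ref{exact}]
Suppose that for each $\nu\ge10$ there is a quadratic function $f_\nu$ that takes only square values, depends on at least $2\nu$ variables, and is not an affine square. Flipping a variable on which $f_\nu$ depends changes its value at half or more of the points. So at some point there are at least $\nu$ variables whose flip changes the value. Substitutions $x_i\mapsto1-x_i$ move this point to the origin, and then at least $\nu$ of the $a_i$ are nonzero.

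The failure to be an affine square can be seen on nine variables. Fix $i$ with $a_i\ne0$. The equations \eqref{coef} allow at most four pairs $(c_0,c_i)$. Each has $c_i\neq0$ and so determines every $c_j=b_{ij}/(2c_i)$. Each of the resulting affine squares differs from $f_\nu$ at a set with at most two elements, since such sets determine a quadratic function. Hence there is a set $J$ of nine indices on whose subsets $f_\nu$ is not an affine square. Number the variables so that $J=\{1,\dots,9\}$ and $a_i\ne0$ for $10\le i\le\nu$.

For finite $S\subset\N$ let $f(S)\in K$ be the class of the sequence $(f_\nu(S))_\nu$. Then $f$ is quadratic, its values are squares in $K$, and $a_i\ne0$ for all $i\ge10$. By \L o\'s's theorem, $f$ is not an affine square over $K$ on the subsets of $J$.

Apply Lemma \ref{infinite} successively to the functions $S\mapsto f(T\cup S)$ with $T\subset J$. We obtain one infinite set $I\subset[10,\infty)$ such that
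\[
f(T\cup S)=\Bigl(\gamma_T+\sum_{i\in S}c_{T,i}\Bigr)^2\qquad(T\subset J,\ S\subset I\text{ finite}).
\]
Write $c_i=c_{\emptyset,i}$, which is nonzero because $a_i\ne0$. Since $2c_{T,i}c_{T,j}=b_{ij}=2c_ic_j$, we may choose signs so that $c_{T,i}=c_i$ for all $T$ and $i$. For any one $i\in I$,
\[
c_i^2+2c_i\gamma_T=f(T\cup\{i\})-f(T)=a_i+\sum_{t\in T}b_{ti}.
\]
So $\gamma_T$ is an affine function of $T$. Its values lie in $K$, because $\gamma_T^2=f(T)$ is a square in $K$. Thus $f$ is an affine square over $K$ on the subsets of $J$, a contradiction.
\end{proof}

\section{The Count}
It remains to pass from functions that are always square to functions that are often square. Probabilities below refer to the uniform distribution on the cube. We use the quadratic Littlewood--Offord theorem of Kwan and Sauermann \cite{KS}: a real quadratic function that cannot be made constant by fixing fewer than $h$ variables vanishes with probability $O(h^{-1/2})$, with an absolute implied constant. Theorem \ref{count}(a) is modeled on that statement.

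The \emph{graph} of a quadratic function has an edge $ij$ whenever $b_{ij}\ne0$. If it does not have $h$ disjoint edges, then a maximal matching has fewer than $2h$ vertices, and the function becomes affine however those variables are fixed.

\begin{lemma}\label{zero}
If a real quadratic function $g$ cannot be made identically zero by fixing fewer than $h$ variables, then it vanishes with probability $O(h^{-1/2})$.
\end{lemma}
\begin{proof}
We may assume $h'=\lfloor h/3\rfloor\ge1$. If the graph has $h'$ disjoint edges, the theorem of \cite{KS} applies directly. Otherwise condition on fewer than $2h'$ variables so that $g$ becomes affine. If at least $h'$ of its linear coefficients are nonzero, that theorem applies again. If not, $g$ has no zero on this face, since a zero would let us make $g$ vanish identically by fixing fewer than $3h'$ variables.
\end{proof}

The next argument uses decoupling, in the manner of \cite{CTV}, to find a small cube on which all the values are squares.

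\begin{proof}[Proof of Theorem \ref{count}(a)]
If $\sigma(f)=\infty$ then $p(f)=0$. Otherwise put $k=N_0+1$ and $h=\lfloor\sigma(f)/(4k)\rfloor$. We may assume $h\ge1$.

We first choose disjoint blocks of variables $B_1,\dots,B_k$. If the graph of $f$ has $kh$ disjoint edges, give each block the endpoints of $h$ of them. Otherwise condition on fewer than $2kh$ variables so that $f$ becomes affine; it suffices to bound each conditional probability. If fewer than $kh$ linear coefficients are then nonzero, $f$ is negative on this face, since otherwise fixing fewer than $3kh$ variables would make it a nonnegative constant. Such faces contribute nothing. On any other face, give each block $h$ variables with nonzero coefficients. In both cases, add all the remaining free variables to $B_1$.

Fewer than $3kh$ variables lie outside $B_1$. So Lemma \ref{zero} gives the following bounds.
\begin{enumerate}
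\item[(i)] However the free variables outside $B_j$ are fixed, $f$ equals any given constant with probability $O(h^{-1/2})$.
\item[(ii)] However the free variables outside $B_1$ are fixed, $f$ equals the square of any given real affine function with probability $O(h^{-1/2})$.
\end{enumerate}

Let $\delta$ be the probability that we wish to bound. Choose $\xi_j^0,\xi_j^1\in\{0,1\}^{B_j}$ for $1\le j\le k$, all independently, and set
\[
F(t)=f(\xi_1^{t_1},\dots,\xi_k^{t_k})\qquad(t\in\{0,1\}^k).
\]
This is a quadratic function of $t$, because $\xi_j^{t_j}=\xi_j^0+t_j(\xi_j^1-\xi_j^0)$. Applying the Cauchy--Schwarz inequality once for each block shows that all $2^k$ values of $F$ are rational squares with probability at least $\delta^{2^k}$.

When that happens, Theorem \ref{exact} leaves two possibilities. The first is that $F(e_j)=F(0)$ for some unit vector $e_j$. By (i), applied to $\xi_j^1$, this has probability $O(kh^{-1/2})$.

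The second is that $F=(c_0+\sum c_jt_j)^2$ with $c_2\ne0$. Condition on everything except $\xi_1^1$. The values $F(0)$ and $F(e_2)$ are now known, and they allow at most four pairs $(c_0,c_2)$. The coefficient $\beta$ of $t_1t_2$ in $F$ is an affine function of $\xi_1^1$, and $c_1=\beta/(2c_2)$. Thus
\[
f(\xi_1^1,\xi_2^0,\dots,\xi_k^0)=F(e_1)=\Bigl(c_0+\frac{\beta(\xi_1^1)}{2c_2}\Bigr)^2
\]
for one of those pairs. By (ii) this has probability $O(h^{-1/2})$.

Since $k$ is an absolute constant, $\delta^{2^k}=O(h^{-1/2})$. This proves (a) with the exponent $\eta_0=2^{-k-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{count}(b)]
We may assume that $n$ is large and $p(f)>\frac34$. By (a), $\sigma(f)$ is bounded. Hence there are real numbers $c_i$ with $b_{ij}=2c_ic_j$ for all distinct $i,j$ outside a set of bounded size. Among these indices choose a set $I$ of size $r\ge n/3$ on which the $c_i$ are all zero or all nonzero. Write $x=(t,y)$ with $y\in\{0,1\}^I$, so that
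\[
f(t,y)=f(t,0)+\sum_{i\in I}a_i(t)y_i+2\sum_{\substack{i,j\in I\\ i<j}}c_ic_jy_iy_j
\]
with each $a_i(t)$ affine in $t$.

Suppose first that the $c_i$ are zero. No $a_i(t)$ is identically zero, since $f$ depends on $y_i$. So the expected number of $i$ with $a_i(t)=0$ is at most $r/2$, and this number exceeds $2r/3$ with probability at most $\frac34$. By \eqref{coef}, an affine function with two nonzero linear coefficients is not an affine square. For all the remaining $t$ we therefore have $\sigma(f(t,\cdot))\ge r/3-1$, and (a) gives the result.

Suppose now that the $c_i$ are nonzero. Put $L(y)=\sum_{i\in I}c_iy_i$ and $\gamma_i(t)=(a_i(t)-c_i^2)/(2c_i)$. For every real $\gamma$,
\begin{equation}\label{complete}
f(t,y)-(L(y)+\gamma)^2=2\sum_{j\in I}(\gamma_j(t)-\gamma)c_jy_j+f(t,0)-\gamma^2 .
\end{equation}
For $i\in I$ let $g_i(t,y)=f(t,y)-(L(y)+\gamma_i(t))^2$. This is a quadratic function on the whole cube, and it is nonzero because $f$ is not an affine square. Put $h=\lfloor\sqrt n\rfloor$, and call a point \emph{special} if at least $r-h$ of the $g_i$ vanish there. Each $g_i$ vanishes on at most three quarters of the cube, so the proportion of special points is at most
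\[
\frac{3r}{4(r-h)}=\frac34+O(n^{-1/2}).
\]
We show that few other points give squares.

Consider a face on which $t$ is fixed, at least three $y_i$ are free, and $f$ is an affine square. By the observation before the proof of Theorem \ref{exact}, $f=(L+\gamma)^2$ there for some $\gamma$. So \eqref{complete} shows that
\begin{equation}\label{face}
\gamma_i(t)=\gamma\ \text{ and }\ g_i=0\ \text{ on that face, for every free variable }y_i .
\end{equation}

Fix $t$. If $\sigma(f(t,\cdot))>h$, then by (a) only a proportion $O(h^{-\eta_0})$ of the $y$ give squares. Otherwise, by \eqref{face}, there is a set $Z\subset I$ of at most $h$ indices outside which the $\gamma_i(t)$ are all equal. By \eqref{complete}, the functions $g_i(t,\cdot)$ with $i\notin Z$ then coincide and depend only on the variables in $Z$. Fix those variables in any way. If the common value of these $g_i$ is zero, every point of the resulting face is special. If it is not, \eqref{face} shows that the restriction of $f$ to this face has $\sigma\ge r-h-2$. By (a), only a proportion $O(n^{-\eta_0})$ of its points give squares.

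Altogether $p(f)\le\frac34+O(n^{-\eta_0/2})$. Both parts of the theorem therefore hold with $\eta=\eta_0/2$.
\end{proof}

Perfect parallelotopes thus have dense shapes in dimension two, exist with nowhere dense shapes in dimension three, and eventually disappear. Our proof gives no numerical value for the last dimension in which they occur. It also does not decide whether there is a perfect cuboid, or the questions of Sawyer and Reiter about integer volume and rational coordinates. Is there a perfect parallelotope in dimension four? Does Theorem \ref{main}(a) hold for every $\eta<\frac12$?

\end{document}
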